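# The MAP estimator is an exact Bayes estimator under hard constraints, heavy tails and multimodality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pereyra proved that the mode of a smooth, strongly log-concave posterior on $\mathbb R^n$ is the Bayes estimator for a Bregman loss. He left constrained and heavy-tailed models open. We give explicit bounded losses whose posterior risk is a strictly decreasing function of the posterior density. They cover all log-concave posteriors, all quasi-concave posteriors, and all uniformly continuous perturbations of strongly convex potentials. The Bregman loss and the 0–1 loss are the two endpoints of the basic family. For linear inverse problems with Gaussian noise and any bounded prior that is positive and continuous on a convex support, we show that MAP is exactly Bayes for a continuous loss that does not depend on the data. We also prove that convexity of the loss cannot be retained, and that data-independent losses need not exist for non-Gaussian noise.

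## 1. Previous results

Let $p=e^{-\phi}$ be a posterior density on $\mathbb R^n$, and let
$$D_\phi(u,x)=\phi(u)-\phi(x)-\nabla\phi(x)\cdot(u-x).$$
Pereyra [1, Theorem 3.1] assumes that $\phi$ is strongly convex and $C^3$ on all of $\mathbb R^n$. He identifies $D_\phi$ as the canonical divergence of the metric $\nabla^2\phi$ and proves that the maximum-a-posteriori (MAP) estimator minimises $u\mapsto\mathbb E D_\phi(u,X)$. The reversed divergence gives the posterior mean, as it does for general distributions [6]. The MAP statement is the one we improve.

The strongest related results we know are the following.

- Burger and Lucka [2] proved the MAP statement earlier, for linear models with Gaussian noise and a convex Lipschitz regulariser. Their loss does not depend on the data. Helin and Burger [5] give an infinite-dimensional version.
- Burger, Dong and Sciacchitano [3] allow convex Lipschitz data terms. Their loss, like Pereyra's, depends on the data in general.
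- Pereyra [1, §§5.1–5.2] relaxes smoothness and strong convexity. Darbon and Langlois [4] treat Gaussian denoising with any finite convex regulariser.

These results rest on two facts: $\mathbb E\nabla\phi(X)=0$ and $D_\phi\ge0$. The first fails under hard constraints, where the Bayes estimator for $D_\phi$ is generally not the MAP estimator ([1, §5.3]; see also [4]). The second fails without log-concavity, and [1, §5.4] calls the extension to heavy tails "extremely challenging".

The classical argument with shrinking 0–1 losses gives only a limit, and even that limit can fail [7]. No single loss yields the mode for all densities [8], or for all continuous unimodal densities [9]. Some dependence of the loss on the model is therefore necessary.

## 2. New results

### Setting

By a *density* we mean a probability density $p$ that is bounded, positive and continuous on a nonempty open convex set $\Omega\subset\mathbb R^n$ and vanishes outside $\overline\Omega$. On the null set $\partial\Omega$ we take $p(u)=\limsup_{\Omega\ni x\to u}p(x)$. The upper semicontinuous version of every log-concave density has this form. We write $\phi=-\log p$, and $\operatorname{MAP}(p)$ for the set of maximisers of $p$. Maximisers may lie on $\partial\Omega$.

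A *loss* is a Borel function $L:\mathbb R^n\times\Omega\to[0,\infty]$. Its *risk* is $R(u)=\int_\Omega L(u,x)p(x)\,dx$. We write $\operatorname{Bayes}(L,p)$ for the set of minimisers of $R$ at which $R$ is finite. We call a loss

- *faithful* if it is finite and continuous on $\Omega\times\Omega$, and $L(u,x)=0$ exactly when $u=x$;
- *bowl-shaped* if $L(\cdot,x)$ is nondecreasing along every ray starting at $x$.

Faithfulness consists of the first two requirements on a loss in [1], together with continuity. Continuity matters because the diagonal is a null set.

The *tilts* of $p$ are the densities $p_\theta(x)\propto e^{\theta\cdot x}p(x)$. In the model $y=Ax+w$ with $w\sim N(0,\Sigma)$, the posterior is $p_\theta$, where $p=p(\cdot\mid0)$ and $\theta=A^\top\Sigma^{-1}y$. A single loss that works for all these tilts is thus independent of the data.

### Explicit losses

For $0<s<1$, $u\in\mathbb R^n$ and $x\in\Omega$, put
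$$v_s=\frac{x-su}{1-s},\qquad\text{so that}\qquad x=su+(1-s)v_s .$$
Define
$$J_s(u,x)=s\phi(u)+(1-s)\phi(v_s)-\phi(x),\qquad L_s=1-e^{-J_s}=1-\frac{p(u)^sp(v_s)^{1-s}}{p(x)} .$$
For a probability measure $\mu$ on $(0,1)$, let $L_\mu=\int L_s\,\mu(ds)$. Finally, let
$$L_\wedge(u,x)=1-\int_0^1\frac{\min\{p(u),p(v_s)\}}{p(x)}\,ds .$$
These functions involve neither derivatives nor the normalising constant of $p$.

**Theorem 1.** Let $p$ be a density.

**(a) All log-concave posteriors.** If $p$ is log-concave, then every $L_\mu$ takes values in $[0,1]$ and is bowl-shaped. It is faithful if $\mu$ is uniform and $\phi$ is not affine on any half-line in $\Omega$.

**(b) Multimodal posteriors.** Suppose $\phi=\phi_0+h$ on $\Omega$, where $\phi_0-\frac\alpha2|\cdot|^2$ is convex, $\alpha>0$, and $h$ is uniformly continuous. There is a $\mu$, depending only on $\alpha$ and the modulus of continuity of $h$, such that $L_\mu$ is faithful and
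$$1-e^{-|u-x|}\le L_\mu(u,x)\le1 .$$

In both (a) and (b), for every $u\in\mathbb R^n$,
$$\mathbb E L_\mu(u,X)=1-\int(1-s)^n\,p(u)^s\Big(\int_\Omega p^{1-s}\Big)\mu(ds). \tag{1}$$
Moreover, the same loss satisfies $\operatorname{Bayes}(L_\mu,p_\theta)=\operatorname{MAP}(p_\theta)$ for every integrable tilt, including $\theta=0$.

**(c) Unimodal posteriors with arbitrary tails.** If $p$ is quasi-concave, then $L_\wedge$ takes values in $[0,1]$, is faithful and bowl-shaped, and
$$\mathbb E L_\wedge(u,X)=1-\frac1{n+1}\int_\Omega\min\{p(u),p(v)\}\,dv. \tag{2}$$
Moreover, $\operatorname{Bayes}(L_\wedge,p)=\operatorname{MAP}(p)$.

Each part covers every posterior allowed in [1, Theorem 3.1], and each allows nonsmooth potentials and hard convex constraints.

For example, let $p(x\mid y)\propto e^{-|x-y|^2/2}\mathbf 1_K(x)$, with $K$ a convex body. The Bregman loss gives the posterior mean, which always lies in the interior of $K$. For $u\in K$, our loss is
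$$L_s(u,x)=1-\mathbf 1_K(v_s)\exp\Big(-\frac{s|u-x|^2}{2(1-s)}\Big),$$
and its Bayes estimator is exactly the projection of $y$ onto $K$.

Part (b) covers linear Gaussian models with injective $A$ and Student, Cauchy or $\ell^\gamma$ priors ($0<\gamma<1$). It also covers arbitrary $A$ with a finite Gaussian mixture prior of common covariance. Part (c) covers multivariate Student posteriors, and it gives a faithful loss for every log-concave posterior.

### Arbitrary priors

**Theorem 2.** Let $p$ be a density and $V\subset\mathbb R^n$ a linear subspace. Suppose that $e^{\theta\cdot x}p(x)$ is bounded and integrable for each $\theta\in V$. Then there is one faithful loss $L$ such that
$$\operatorname{Bayes}(L,p_\theta)=\operatorname{MAP}(p_\theta)$$
for every $\theta\in V$ for which a MAP point exists.

In particular, consider $y=Ax+w$ with nondegenerate Gaussian noise, any matrix $A$, and any prior density in the above sense. There is a faithful, data-independent loss whose Bayes estimators are exactly the MAP estimators, whenever the latter exist.

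### Sharpness

**Theorem 3.**

**(a) The form of $L_s$ is forced.** Fix $s\in(0,1)$, and let $\chi:[0,\infty]\to[0,\infty)$ be bounded and Borel, with $\chi(0)=0$. If $\operatorname{MAP}(p)\subset\operatorname{Bayes}(\chi(J_s),p)$ for every log-concave $p$ on $\mathbb R$, then $\chi(j)=\chi(\infty)(1-e^{-j})$.

**(b) Convex losses can fail under constraints.** Let $\Omega=(a,b)$ with $a$ finite. If $L$ is faithful and convex in $u$, with finite risk on $[a,b)$, then $a\notin\operatorname{Bayes}(L,p)$. This holds even when $a$ is the unique MAP point.

**(c) Convex losses force log-concavity.** Take $\Omega=V=\mathbb R^n$ in Theorem 2. If a faithful loss that is convex in $u$ satisfies $\operatorname{MAP}(p_\theta)\subset\operatorname{Bayes}(L,p_\theta)$ for all $\theta$, then $\phi$ is strictly convex.

Pereyra notes that the dependence of his loss on the data is controversial [1, §3.1]. It cannot be avoided in general.

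**Theorem 4.** Let $x\sim N(0,1)$ and $y_i=x+w_i$, where the $w_i$ are independent of each other and of $x$.

**(a)** Take two observations with noise density $\frac12e^{-|w|}$. No faithful, data-independent loss makes the MAP estimator Bayes, even for almost every $y$.

**(b)** Take three observations with noise density proportional to $e^{-w^4}$. No faithful, data-independent loss that is convex in $u$ and has finite risks makes the MAP estimator Bayes for every $y$.

All the posteriors in Theorem 4 are strongly log-concave. Those in (b) satisfy every hypothesis of [1, Theorem 3.1].

**Credit and scope.** The quantity $J_s$ is a skew Jensen gap, whose Bregman limit is well known [10]. Here the unknown $x$ is the intermediate point of the segment rather than an endpoint, and this makes the risk computable. For log-concave $p$, nonnegativity of the right side of (1) is a known Rényi entropy comparison (see [11]). Theorem 2 uses the standard device of reweighting a loss to change the prior, as in the discussion of [12] in [1]. Its loss depends on a convex envelope and is not claimed to be bowl-shaped. We do not treat nonconvex supports or infinite dimensions.

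## 3. Proof of Theorem 1

Let $M_s(a,b)$ denote either $a^sb^{1-s}$ or $\min\{a,b\}$, and put
$$G_s(u,x)=\frac{M_s(p(u),p(v_s))}{p(x)} .$$
Clearly $G_s\ge0$ and $G_s(x,x)=1$.

**Lemma 5.** For every density $p$:

1. For all $u\in\mathbb R^n$,
$$\int_\Omega G_s(u,x)p(x)\,dx=(1-s)^n\int_\Omega M_s(p(u),p(v))\,dv.$$
2. If $\mu$ has no atoms, then $\int G_s\,\mu(ds)$ is finite and continuous on $\Omega\times\Omega$.
3. For $M_s(a,b)=a^sb^{1-s}$, tilting $p$ does not change $G_s$.

*Proof.* (1) If $p(u)=0$, both sides vanish. Otherwise $u\in\overline\Omega$, and convexity gives $su+(1-s)\Omega\subset\Omega$. The integrand $M_s(p(u),p(v_s))$ vanishes for almost every $x$ outside this smaller set. Substitute $x=su+(1-s)v$.

(2) Let $(u_j,x_j)\to(u,x)\in\Omega\times\Omega$. The points $v_s=x+\frac{s}{1-s}(x-u)$ either all equal $x$ or move along a ray from the interior point $x$. So $v_s\in\partial\Omega$ for at most one $s$. Since $p$ is continuous off $\partial\Omega$, we have $G_s(u_j,x_j)\to G_s(u,x)$ for all other $s$. Also $G_s(u_j,x_j)\le\sup p/p(x_j)$, which is bounded in $j$. Dominated convergence applies.

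(3) Replacing $p$ by $Ce^{\theta\cdot x}p$ multiplies $G_s$ by $\exp\big(\theta\cdot(su+(1-s)v_s-x)\big)=1$. ∎

### Part (a)

Log-concavity gives $G_s\le1$. Since $v_s$ is affine in $u$, the function $G_s(\cdot,x)$ is log-concave. It is maximal at $x$, so it is nonincreasing on rays from $x$. Hence $L_\mu$ is bowl-shaped, with values in $[0,1]$.

Let $\mu$ be uniform. Continuity follows from Lemma 5. Suppose $L_\mu(u,x)=0$ with $u\ne x$. Then $J_s(u,x)=0$ along a sequence $s\uparrow1$. A convex function that meets a chord at an interior point is affine on that segment. Thus $\phi$ is finite and affine on each of these segments $[u,v_s]$. Their union contains a half-line in $\Omega$, contrary to the hypothesis.

### Part (b)

Subdividing segments in $\Omega$ shows that for each $\varepsilon>0$ there is $C_\varepsilon\ge0$ with $|h(a)-h(b)|\le\varepsilon+C_\varepsilon|a-b|$. Put
$$\omega(r)=\inf_{\varepsilon>0}(\varepsilon+C_\varepsilon r).$$
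Then $\omega$ is concave and nondecreasing, grows at most linearly, and satisfies $\omega(0)=\omega(0+)=0$. Also $|h(a)-h(b)|\le\omega(|a-b|)$.

Let $r=|u-x|$, so that $|v_s-x|=sr/(1-s)$ and $|u-v_s|=r/(1-s)$. If $u,v_s\in\Omega$, then
$$s\phi_0(u)+(1-s)\phi_0(v_s)-\phi_0(x)\ge\frac{\alpha s}{2(1-s)}r^2,$$
and, by concavity of $\omega$,
$$sh(u)+(1-s)h(v_s)-h(x)\ge-s\,\omega(r)-(1-s)\,\omega\Big(\frac{sr}{1-s}\Big)\ge-\omega(2sr)\ge-\omega(2r).$$
Therefore
$$G_s(u,x)\le\exp\big(\omega(2r)-\tau(s)r^2\big),\qquad\tau(s)=\frac{\alpha s}{2(1-s)}. \tag{3}$$
If $u$ or $v_s$ lies outside $\overline\Omega$, then (3) is trivial. For boundary points it follows by approximation from $\Omega$, along sequences attaining the limsup that defines $p$.

We now choose $\mu$. The function $f(\lambda)=\omega(2\sqrt\lambda)$ is concave and nondecreasing, with $f(0+)=0$ and $f(\lambda)/\lambda\to0$ at infinity. Define a measure $\nu$ on $(0,\infty)$ by $\nu((\lambda,\infty))=f'_+(\lambda)$. Then
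$$f(\lambda)=\int\min\{\lambda,a\}\,\nu(da).$$
Put
$$B(\lambda)=2\int a(1-e^{-\lambda/a})\,\nu(da).$$
Since $\frac12\min\{t,1\}\le1-e^{-t}\le\min\{t,1\}$, we have $f\le B\le2f$.

We use the following standard fact [13, §XIII.7]. If $B(\lambda)=\int_{(0,\infty)}(1-e^{-\lambda t})\,\Pi(dt)$ is finite for all $\lambda\ge0$, where $\Pi$ is a positive measure, then $e^{-B}$ is the Laplace transform of a random variable with values in $[0,\infty)$. Our $B$ has this form with $t=1/a$. Call the resulting variable $T_0$.

Let $Z\sim N(0,1)$ be independent of $T_0$, and put $T=T_0+1/(2Z^2)$. The Lévy variable $1/(2Z^2)$ has Laplace transform $e^{-\sqrt\lambda}$. Hence $T$ is positive, has no atoms, and satisfies $\mathbb Ee^{-\lambda T}=e^{-B(\lambda)-\sqrt\lambda}$.

Let $\mu$ be the law of $\tau^{-1}(T)=2T/(\alpha+2T)$. By (3),
$$0\le1-L_\mu(u,x)\le e^{f(r^2)-B(r^2)-r}\le e^{-r}.$$
Together with $L_\mu(x,x)=0$ and Lemma 5(2), this proves that $L_\mu$ is faithful.

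### The Bayes estimators in (a) and (b)

Lemma 5(1) and Tonelli's theorem give (1). The integral in (1) equals $\mathbb E[1-L_\mu(u,X)]\le1$, so it is finite. Each map $a\mapsto a^s$ is strictly increasing. The risk is therefore a strictly decreasing function of $p(u)$, and $\operatorname{Bayes}(L_\mu,p)=\operatorname{MAP}(p)$.

Tilting preserves log-concavity in (a). In (b) it preserves the hypotheses with the same $\alpha$ and $h$. By Lemma 5(3) it does not change $L_\mu$. So the same loss works for every integrable tilt.

### Part (c)

Take $M_s=\min$. Quasi-concavity gives $G_s\le1$. The function $G_s(\cdot,x)$ is quasi-concave and maximal at $x$, so $L_\wedge$ is bowl-shaped. Lemma 5 gives continuity and formula (2).

For $0\le a<\sup p$, the set $\{v\in\Omega:p(v)>a\}$ is open and nonempty. So $a\mapsto\int_\Omega\min\{a,p\}$ is strictly increasing on $[0,\sup p]$. This gives $\operatorname{Bayes}(L_\wedge,p)=\operatorname{MAP}(p)$.

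Finally, suppose $L_\wedge(u,x)=0$ with $u\ne x$. Then $p(v_s)\ge p(x)$ along a sequence $s\uparrow1$, and $|v_s|\to\infty$. The convex set $\{p\ge p(x)/2\}$ is then unbounded and has nonempty interior, so it has infinite volume. This contradicts $\int p=1$. ∎

## 4. The Bregman theorem as a limiting case

The next proposition recovers the MAP statement of [1] and explains its failure under constraints.

**Proposition 6.** Let $p$ be log-concave, and let $u,x\in\Omega$.

1. If $\phi$ is differentiable at $x$, then $L_s(u,x)/s\to D_\phi(u,x)$ as $s\downarrow0$.
2. If $\phi(v)/|v|\to\infty$ as $|v|\to\infty$, then $L_s(u,x)\to\mathbf 1_{u\ne x}$ as $s\uparrow1$.
3. If $\phi$ is $C^2$ near $x$, then $\frac{1-s}sL_s(x+z,x)=\frac12z^\top\nabla^2\phi(x)z+o(|z|^2)$. So, after scaling, every $L_s$ induces the metric of [1].
4. For a unit vector $\xi$, let $\rho(\xi)=\sup\{r:u+r\xi\in\Omega\}$. Then
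$$\lim_{s\downarrow0}\frac{\mathbb EL_s(u,X)}s=n+\phi(u)-\mathbb E\phi(X)=\mathbb ED_\phi(u,X)+\int_{\{\rho<\infty\}}\rho(\xi)^n\,p\big(u+\rho(\xi)\xi\big)\,d\xi ,$$
where $d\xi$ is surface measure on the unit sphere.

*Proof.* With $t=s/(1-s)$,
$$\frac{J_s}s=\phi(u)-\phi(x)+\frac{\phi(x+t(x-u))-\phi(x)}t .$$
This gives item 1, and item 3 follows by Taylor expansion. For $u\ne x$, we have $(1-s)|v_s|\to|x-u|>0$ as $s\uparrow1$. Under the hypothesis of item 2, it follows that $J_s\to\infty$.

Log-concave densities have exponentially decaying tails, so $\mathbb Ee^{s\phi(X)}=\int_\Omega p^{1-s}$ is finite for $|s|<1$. Differentiating the risk $1-(1-s)^ne^{-s\phi(u)}\mathbb Ee^{s\phi(X)}$ at $s=0$ gives the first equality in item 4.

For the second equality, note that $\nabla\phi(x)\cdot(x-u)\ge\phi(x)-\phi(u)$ is bounded below. Polar coordinates about $u$ and integration by parts give
$$\mathbb E[\nabla\phi(X)\cdot(X-u)]=-\int\!\!\int_0^{\rho(\xi)}r^n\,\partial_rp(u+r\xi)\,dr\,d\xi=n-\int_{\{\rho<\infty\}}\rho^np(u+\rho\xi)\,d\xi .$$
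Insert this into the definition of $D_\phi$. ∎

When $\Omega=\mathbb R^n$, the boundary integral is absent and the Bregman risk is $\phi(u)$ plus a constant. Under constraints, taking the pointwise limit $L_s/s\to D_\phi$ loses that boundary term.

The losses $L_s$ also remain informative in high dimension. For a mode $\hat x$ of a log-concave $p$, formula (1) gives
$$R(u)-R(\hat x)=c\,\Big(1-\big(p(u)/p(\hat x)\big)^s\Big),\qquad c=(1-s)^np(\hat x)^s\int p^{1-s}\in[(1-s)^n,1].$$
For $s=1/(n+1)$, we have $c\ge1/e$ in every dimension.

## 5. Proof of Theorem 2

**Step 1: a convex envelope.** Let $P$ be the orthogonal projection onto $V$. For $\theta,t\in V$, define
$$\phi^*(\theta)=\sup_x\{\theta\cdot x-\phi(x)\},\qquad\psi(t)=\sup_{\theta\in V}\{\theta\cdot t-\phi^*(\theta)\}.$$
By hypothesis, the convex function $\phi^*$ is finite on $V$, hence bounded on bounded sets. The function $\psi$ is convex and lower semicontinuous, and $\psi(Px)\le\phi(x)$. It is superlinear, because for every $a>0$,
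$$\psi(t)\ge a|t|-\max_{\theta\in V,\,|\theta|\le a}\phi^*(\theta).$$

Also $\psi=\infty$ outside $\overline{P\Omega}$. Indeed, for such $t$, choose $\theta\in V$ with $\theta\cdot t>\sigma:=\sup_{x\in\Omega}\theta\cdot x$. Then $\phi^*(\lambda\theta)\le\lambda\sigma+\phi^*(0)$ for $\lambda>0$, and we let $\lambda\to\infty$.

If $V\ne\{0\}$, it follows that $q\propto e^{-\psi}$ is a log-concave density on $V$ whose support has interior $P\Omega$. Let $\Lambda$ be the loss of Theorem 1(a) for $q$, with $\mu$ uniform. It is faithful because $\psi$ is superlinear. For $\theta\in V$, its risk
$$r_\theta(t)=\int_{P\Omega}\Lambda(t,t')q_\theta(t')\,dt'$$
lies in $(0,1]$. By Theorem 1, this risk is minimised exactly at the minimisers of $\psi(t)-\theta\cdot t$. If $V=\{0\}$, put $\Lambda=r_0=0$ and read integrals over $V$ as evaluation at $0$.

**Step 2: identifying MAP points.** For $p(u)>0$, put $\Delta(u)=\phi(u)-\psi(Pu)\ge0$. This function is continuous on $\Omega$. For $\theta\in V$,
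$$\phi(u)-\theta\cdot u+\phi^*(\theta)=\Delta(u)+\big[\psi(Pu)-\theta\cdot Pu+\phi^*(\theta)\big].$$
The left side has infimum zero. On the right, $\Delta\ge0$, and $\psi(t)-\theta\cdot t+\phi^*(\theta)\ge0$ for all $t\in V$. The latter expression therefore also has infimum zero. Hence
$$u\in\operatorname{MAP}(p_\theta)\iff\Delta(u)=0\ \text{ and }\ Pu\text{ minimises }r_\theta . \tag{4}$$

Set $L(u,x)=\infty$ when $p(u)=0$. We define the remaining values in two cases.

**Step 3: the case $V=\mathbb R^n$.** Put
$$L(u,x)=e^{\Delta(u)+\Delta(x)}\Lambda(u,x).$$
This loss is faithful. Since $e^{\Delta}p_\theta=c_\theta q_\theta$ on $\Omega$ for a constant $c_\theta\in(0,\infty)$, its risk under $p_\theta$ is
$$c_\theta\,e^{\Delta(u)}r_\theta(u). \tag{5}$$

**Step 4: the case $V\ne\mathbb R^n$.** For $t\in P\Omega$, put
$$W(u,t)=\int_{V^\perp}\mathbf 1_\Omega(t+z)\,|t+z-u|^2e^{-|z|^2}\,dz\in(0,\infty).$$
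The affine space $t+V^\perp$ meets $\Omega$. Its intersection with $\partial\Omega$ is therefore the relative boundary of a convex set, which is null in $t+V^\perp$. Dominated convergence shows that $W$ is continuous. Define
$$L(u,x)=e^{\Delta(u)+\Delta(x)}\big(1+\Lambda(Pu,Px)\big)\,\frac{|x-u|^2e^{-|x-Px|^2}}{W(u,Px)} .$$
This loss is faithful. The last factor integrates to one over each fibre $\Omega\cap(t+V^\perp)$. The function $e^{\Delta(x)}p_\theta(x)\propto e^{\theta\cdot Px-\psi(Px)}$ is constant on fibres. By Tonelli's theorem, the risk under $p_\theta$ is
$$c_\theta\,e^{\Delta(u)}\big(1+r_\theta(Pu)\big),\qquad c_\theta\in(0,\infty). \tag{6}$$

**Step 5: conclusion.** Up to a constant, each of (5) and (6) is a product of two strictly positive factors. By (4), the MAP points are exactly the points that minimise both factors. When such a point exists, they are exactly the minimisers of the product.

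For the linear Gaussian model, take $p=p(\cdot\mid0)$ and $V=\operatorname{ran}A^\top$. The likelihood is bounded in $x$, so every tilt with $\theta\in V$ is bounded and integrable. ∎

## 6. Proof of Theorem 3

**(a)** For $\lambda>0$, let $p(x)\propto e^{-\lambda(x-1)_+}$ on $[0,\infty)$. Then $\operatorname{MAP}(p)=[0,1]$. For $u\in[0,1]$, put $j=\lambda s(1-u)$. Direct calculation gives
$$J_s(u,x)=\begin{cases}\infty,&0<x<su,\\0,&su\le x\le su+1-s,\\\lambda(x-su-1+s),&su+1-s<x\le1,\\j,&x>1.\end{cases}$$
Up to a positive factor independent of $u$, the risk is
$$\chi(\infty)(\lambda s-j)+\int_0^j\chi(t)\,dt+\chi(j).$$
It must be constant for $j\in[0,\lambda s]$. Since $\lambda$ is arbitrary,
$$\chi(j)+\int_0^j\chi(t)\,dt=\chi(\infty)\,j\qquad(j\ge0).$$
So $\chi$ is $C^1$ on $[0,\infty)$, with $\chi'+\chi=\chi(\infty)$ and $\chi(0)=0$. The claim follows.

**(b)** Fix $x\in(a,b)$. By convexity, as $u\downarrow a$, the quotient $(L(u,x)-L(a,x))/(u-a)$ decreases to a limit that is at most $-L(a,x)/(x-a)<0$. For each fixed $u$ the quotient is integrable. By monotone convergence, $(R(u)-R(a))/(u-a)$ has a strictly negative limit, possibly $-\infty$. So $a$ does not minimise $R$.

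**(c)** First, a faithful convex loss has at most one Bayes point. Suppose that $u_0\ne u_1$ are both Bayes, and let $m$ be their midpoint. The function
$$x\mapsto\tfrac12L(u_0,x)+\tfrac12L(u_1,x)-L(m,x)$$
is continuous and nonnegative, and it is positive at $x=m$. Thus $R(m)<R(u_0)$, a contradiction.

With $\psi$ as in Section 5, we have $\phi\ge\psi$, so $\phi$ is superlinear. Therefore $\phi(x)-\theta\cdot x$ has a minimiser $m(\theta)$ for each $\theta$, and this minimiser is unique by the previous paragraph. Superlinearity makes $m$ locally bounded, and uniqueness then makes it continuous. The inequalities
$$m(\theta)\cdot(\theta'-\theta)\le\phi^*(\theta')-\phi^*(\theta)\le m(\theta')\cdot(\theta'-\theta)$$
show that $\phi^*$ is differentiable, with gradient $m$.

Given $x$, choose $\theta\in\partial\psi(x)$. This is possible because $\psi=\phi^{**}$ is finite and convex. Then $x\in\partial\phi^*(\theta)=\{m(\theta)\}$. Hence
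$$\phi(x')>\phi(x)+\theta\cdot(x'-x)\qquad\text{for all }x'\ne x.$$
Since $x$ was arbitrary, $\phi$ is strictly convex. ∎

## 7. Proof of Theorem 4

### Part (a)

As in [9], the aim is to show that the losses of two estimates agree at states lying beyond both. Here only a two-parameter family of posteriors is available, so we use a different argument.

Suppose that such a loss $L$ exists. Put $k(t)=e^{-|t|}$ and
$$R(u;t,z)=\int L(u,x)\,k(x-t)\,k(x-z)\,e^{-x^2/2}\,dx .$$
Then
$$R(u;t,z)\le e^{|t-t'|+|z-z'|}R(u;t',z'). \tag{7}$$

**Step 1: a uniform bound.** Let $0<t<2$ and $z>t$. The subdifferential of $|x-t|+|x-z|+x^2/2$ at $x=t$ is $[t-2,t]$, which contains $0$. So the MAP point for the data $(t,z)$ is $t$. For almost every such pair, therefore,
$$R(t;t,z)<\infty\qquad\text{and}\qquad R(t;t,z)\le R(u;t,z)\quad\text{for all }u. \tag{8}$$
In fact (8) holds for every such pair. Approximate $(t,z)$ by pairs $(t_j,z_j)$ satisfying (8). Fatou's lemma and (7) give
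$$R(t;t,z)\le\liminf_jR(t_j;t_j,z_j)\le\lim_jR(u;t_j,z_j)=R(u;t,z).$$
The choice $u=t_1$ gives finiteness.

The function $u\mapsto R(u;0,0)$ is thus finite on $(0,2)$, and it is lower semicontinuous by Fatou's lemma. By Baire's theorem it is bounded on some interval $[a,b]\subset(0,2)$ with $a<b$. By (7), there is a constant $C$ with $R(u;t,z)\le C$ for all $u,t\in[a,b]$ and $z\in(b,b+1)$.

**Step 2: summing over a grid.** Let $\delta=(b-a)/N$ and $u_i=a+i\delta$. For $z\in(b,b+1)$, write $R_{i,j}=R(u_i;u_j,z)$. By (8),
$$d_i(z):=R_{i+1,i}-R_{i,i}\ge0,\qquad R_{i,i+1}-R_{i+1,i+1}\ge0 .$$
Adding these quantities and regrouping gives
$$\sum_{i=0}^{N-1}d_i(z)\le(R_{0,1}-R_{0,0})+(R_{N,N-1}-R_{N,N})+\sum_{i=1}^{N-1}(R_{i,i+1}-2R_{i,i}+R_{i,i-1}).$$
For all real $t$, we have $k(t+\delta)+k(t-\delta)\le2\cosh(\delta)\,k(t)$. With (7), this yields
$$0\le\sum_{i=0}^{N-1}d_i(z)\le\varepsilon_N:=2C(e^\delta-1)+2CN(\cosh\delta-1), \tag{9}$$
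and $\varepsilon_N\to0$ as $N\to\infty$.

**Step 3: deconvolution.** Let $\eta\in C_c^\infty(b,b+1)$. Since $k-k''=2\delta_0$ in the sense of distributions,
$$\int k(x-z)(\eta-\eta'')(z)\,dz=2\eta(x).$$
On the support of $\eta$ we have $k(x-u_i)=e^{u_i-x}$. By Fubini's theorem,
$$e^{-u_i}\int d_i(z)(\eta-\eta'')(z)\,dz=2\int\big[L(u_{i+1},x)-L(u_i,x)\big]\eta(x)e^{-x-x^2/2}\,dx .$$
Sum over $i$, and use $d_i\ge0$, $e^{-u_i}\le1$ and (9):
$$2\left|\int[L(b,x)-L(a,x)]\,\eta(x)e^{-x-x^2/2}\,dx\right|\le\varepsilon_N\|\eta-\eta''\|_{L^1}\longrightarrow0 .$$
By continuity, $L(a,x)=L(b,x)$ for all $x\in(b,b+1)$. Letting $x\downarrow b$ gives $L(a,b)=L(b,b)=0$, which contradicts faithfulness. ∎

### Part (b)

Suppose that such a loss exists. We use its first-order condition, as is standard in the theory of elicitation [14].

The risk for $y=0$ is finite and convex, so it is differentiable at some point $u$. By convexity and finiteness of the risks, one-sided derivatives pass under the integral for every $y$. Applying this to $y=0$ shows that $\ell(x)=\partial_uL(u,x)$ exists for almost every $x$. Wherever it exists and $x\ne u$, it is nonzero, since otherwise $u$ would minimise $L(\cdot,x)$. For every $y$ whose MAP point is $u$,
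$$\int\ell(x)p(x\mid y)\,dx=0,$$
and the integral converges absolutely.

Put $S_j=\sum_{i=1}^3(y_i-u)^j$. Then
$$p(u+z\mid y)\propto\exp\Big(-3z^4+4S_1z^3-\big(6S_2+\tfrac12\big)z^2-(u-4S_3)z\Big).$$
This density is strongly log-concave, so its MAP point is $u$ exactly when $S_3=u/4$.

Choose distinct $y_1,y_2,y_3$ with $S_3=u/4$. The Jacobian of $y\mapsto(S_1,S_2,S_3)$ is a nonzero multiple of a Vandermonde determinant. We can therefore vary $S_1$ over an open interval while keeping $S_2$ and $S_3$ fixed. On that interval,
$$\int\ell(u+z)\,e^{-3z^4-(6S_2+1/2)z^2}\,e^{4S_1z^3}\,dz=0 .$$
The map $z\mapsto z^3$ is injective. Uniqueness of the two-sided Laplace transform gives $\ell=0$ almost everywhere, a contradiction. ∎

## References

1. M. Pereyra, *Revisiting maximum-a-posteriori estimation in log-concave models*, SIAM J. Imaging Sci. 12 (2019); arXiv:1612.06149.
2. M. Burger and F. Lucka, *Maximum a posteriori estimates in linear inverse problems with log-concave priors are proper Bayes estimators*, Inverse Problems 30 (2014), 114004.
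3. M. Burger, Y. Dong and F. Sciacchitano, *Bregman cost for non-Gaussian noise*, arXiv:1608.07483.
4. J. Darbon and G. P. Langlois, *On Bayesian posterior mean estimators in imaging sciences and Hamilton–Jacobi partial differential equations*, J. Math. Imaging Vision 63 (2021), 821–854.
5. T. Helin and M. Burger, *Maximum a posteriori probability estimates in infinite-dimensional Bayesian inverse problems*, Inverse Problems 31 (2015); arXiv:1412.5816.
6. A. Banerjee, X. Guo and H. Wang, *On the optimality of conditional expectation as a Bregman predictor*, IEEE Trans. Inform. Theory 51 (2005).
7. R. Bassett and J. Deride, *Maximum a posteriori estimators as a limit of Bayes estimators*, Math. Program. 174 (2019); arXiv:1611.05917.
8. C. Heinrich, *The mode functional is not elicitable*, Biometrika 101 (2014).
9. C. Heinrich-Mertsching and T. Fissler, *Is the mode elicitable relative to unimodal distributions?*, Biometrika 109 (2022); arXiv:2109.00464.
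10. F. Nielsen and S. Boltz, *The Burbea–Rao and Bhattacharyya centroids*, IEEE Trans. Inform. Theory 57 (2011).
11. M. Fradelizi, M. Madiman and L. Wang, *Optimal concentration of information content for log-concave densities*, in High Dimensional Probability VII, Birkhäuser, 2016.
12. R. Gribonval, *Should penalized least squares regression be interpreted as maximum a posteriori estimation?*, IEEE Trans. Signal Process. 59 (2011).
13. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
14. K. Osband, *Providing Incentives for Better Cost Forecasting*, PhD thesis, University of California, Berkeley, 1985.
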